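\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qn}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\Cone}{Cone}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}

\title{Combing Lagrangian Spheres and Splitting Braid Monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Keating, Smith and Wemyss that the braid group is a retract of the compactly supported symplectic mapping class group of the $A_k$-Milnor fibre, for all $k$ and all complex dimensions $n\geq 3$. The argument involves only closed Lagrangian spheres in a slightly longer plumbing.
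\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a polynomial of degree $k+1$ with simple roots, and let
\[
A_k^{(n)}=\{x_1^2+\dots+x_n^2+p(z)=0\}\subset\bC^{n+1}.
\]
Moving the roots of $p$ defines the monodromy
\[
\rho\colon \Br_{k+1}\longrightarrow G:=\pi_0\Symp_{\rm ct}\bigl(A_k^{(n)}\bigr).
\]
Keating, Smith and Wemyss \cite[Theorem~3.4]{KSW} proved that $\rho$ has a left inverse whenever $n\geq3$. We reprove this for the same range of $k$ and $n$ (Theorem~\ref{thm:main}). Their splitting results for other manifolds are separate theorems, which we do not treat.

The proof in \cite{KSW} has two stages. Connectedness of a space of stability conditions \cite{QW} and the computation of an autoequivalence group \cite{Ikeda} produce a braid modulo the centre. The centre is then recovered from the wrapped Fukaya category, by way of Koszul duality, an identification of the Rabinowitz category with a cluster category, and the exchange graph of the latter.

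We need none of these tools, and we quote no classification of spherical objects or hearts. Instead, we lengthen the chain of vanishing cycles $S_1,\dots,S_k$ by two spheres. A class $\phi\in G$ fixes the last sphere $S_{k+2}$, since it is supported elsewhere. This forces $\phi(S_{k+1})$, written as a complex of the $S_i$, to contain exactly one copy of $S_{k+1}$, and an elementary argument untwists any such complex to $S_{k+1}$. Continuing down the chain, as in Artin's combing of a braid, we find a braid which acts on every $S_i$ as $\phi$ does. Gradings are matched along the way, so the centre needs no separate treatment.

\begin{rmk}
Several ideas are borrowed. Seidel \cite{Sei12} showed that a Lagrangian sphere in $A_k^{(n)}$ admits a second grading, and used it to reduce to the two-dimensional classification of Ishii, Ueda and Uehara \cite{IUU}. Lemma~\ref{lem:weights} is the case of his equivariance theorem that we need, proved here by linear algebra. Shrinking a spherical object by twists is the method of Bapat, Deopurkar and Licata \cite{BDL} and of Hara and Wemyss \cite{HW}; the maximal element argument in Lemma~\ref{lem:flatten} is adapted from \cite{HW}. Finally, \cite[Remark~3.6]{KSW} notes that an extra Lefschetz thimble detects the centre, but that the corresponding stability space is not available. Our contribution is to extend $\phi$ to a longer plumbing and to induct from its fixed end.
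\end{rmk}

\noindent\textbf{Outline of the paper.}
\begin{enumerate}
\item Section~\ref{sec:complexes} states the standard facts we use about the Fukaya category, and proves two lemmas on complexes of spheres.
\item Section~\ref{sec:split} recalls faithfulness of the braid group action and proves the splitting.
\end{enumerate}

\section{Complexes of spheres}\label{sec:complexes}

Fix $n\geq3$ and $k\geq1$. Let $M_m$ be the linear plumbing of $m$ disc cotangent bundles of $S^n$, with core spheres $S_1,\dots,S_m$. Its completion is $A_m^{(n)}$, and $\rho$ sends the generator $\sigma_i$ to the Dehn twist $\tau_i$ in $S_i$ \cite[Section~6]{KS}. One obtains $M_{m+1}$ from $M_m$ by attaching a Weinstein handle along the boundary of a cotangent fibre of $S_m$; the fibre and the core of the handle make up $S_{m+1}$. Do this twice, taking the second fibre to be the cocore of the first handle. We get Liouville subdomains
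\[
M_k\subset M_{k+1}\subset M_{k+2},\qquad S_{k+2}\cap M_k=\emptyset .
\]

Let $\cF$ be the $\bZ$-graded compact Fukaya category of $M_{k+2}$ over $\bC$. A \emph{sphere} will mean a graded Lagrangian sphere in $M_{k+2}$. It is exact and has a unique spin structure, so it is an object of $\cF$. The symbol $\cong$ between spheres denotes quasi-isomorphism, with no shift allowed.

Conjugation by the Liouville flow identifies $G$ with $\pi_0\Symp_{\rm ct}$ of the interior of $M_k$. We extend such maps to $M_{k+2}$ by the identity and give them the grading which is trivial outside $M_k$. This grading exists and is unique, as $M_k$ is simply connected with connected boundary. Thus $G$ acts on the quasi-isomorphism classes of spheres, preserves graded Floer cohomology, and fixes $S_{k+2}$. For a braid $\beta$ we abbreviate $\rho(\beta)L$ to $\beta L$.

Grade the $S_i$ so that $HF^*(S_i,S_{i+1})$ lies in degree $1$. The algebra $A=\bigoplus_{i,j=1}^{k+2}HF^*(S_i,S_j)$ has the following basis, to which we assign \emph{lengths}:
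\begin{itemize}
\item the units $e_i$, of length $0$;
\item arrows $i\to i+1$ of degree $1$ and $i+1\to i$ of degree $n-1$, of length $1$;
\item the top classes in $HF^n(S_i,S_i)$, of length $2$.
\end{itemize}
Among basis elements of positive length, only opposite arrows have a non-zero product, and this is a multiple of a top class. So length is a second grading on $A$. We use three standard facts.
\begin{enumerate}
\item[(F1)] The split-closed derived category of $\cF$ is equivalent to the category of perfect dg modules over $A$ (with zero differential), and $S_i$ corresponds to $e_iA$ \cite[Lemma~3.7]{Sei12}. The same result applies to $M_{k+1}$, whose Fukaya category is a full subcategory of $\cF$ by the maximum principle. Hence a sphere in $M_{k+1}$ is split-generated by $S_1,\dots,S_{k+1}$.
\item[(F2)] A Dehn twist in a sphere $S$ acts on objects as the spherical twist \cite[Corollary~17.17]{Sei08}:
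\[
\tau_SL\cong\Cone\bigl(\hom(S,L)\otimes S\to L\bigr),\qquad
\tau_S^{-1}L\cong\Cone\bigl(L\to\hom(L,S)^\vee\otimes S\bigr)[-1].
\]
\item[(F3)] For spheres $L$ and $L'$ we have $HF^*(L,L)\cong H^*(S^n)$, and the product
\[
HF^{n-*}(L',L)\otimes HF^*(L,L')\to HF^n(L,L)
\]
is a perfect pairing \cite[Section~12e]{Sei08}.
\end{enumerate}

By a \emph{complex} we mean a right module $X=\bigoplus_i V_i\otimes e_iA$ with an $A$-linear differential $\delta$ of degree one. Here $V_i$ is a finite-dimensional graded vector space, the space of \emph{generators at vertex $i$}. An $A$-linear map decomposes by length as $f=f_0+f_1+f_2$. Put
\[
U_i(X)=H(V_i,\delta_0),\qquad U(X)=\bigoplus_iU_i(X).
\]
These are functors on the homotopy category, and they take cones to long exact sequences. We call $X$ \emph{minimal} if $\delta_0=0$, so that $U_i(X)=V_i$. Since $n\geq3$, the degrees in $A$ show that
\begin{equation}\label{eq:order}
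\parbox{0.82\textwidth}{in a minimal complex, a component of $\delta$ from vertex $i$ to vertex $i+1$ preserves the degree of generators, and every other component lowers it.}
\end{equation}
In particular, a minimal complex is a twisted complex in the usual sense.

Every sphere is represented by a minimal complex. Indeed, by (F1) it is the image of a homotopy idempotent of a twisted complex. This lifts to an idempotent in the finite-dimensional algebra of closed degree zero endomorphisms, whose image is again a complex. If $\delta_0v\neq0$ for a homogeneous $v\in V_i$, we can divide out the contractible subcomplex $vA\oplus(\delta v)A$, and repeat until $\delta_0=0$. So $U_i(L)$ is defined for every sphere $L$, and (F1) gives
\begin{equation}\label{eq:last}
U_{k+2}(L)=0\qquad\text{if } L\subset M_{k+1}.
\end{equation}

A \emph{weighting} of a complex is a second $\bZ$-grading on each $V_i$ for which $\delta$ has weight one, where the weight of $v\otimes\alpha$ is the weight of $v$ plus the length of $\alpha$. The generator of $S_i$ is given weight zero. Morphism complexes between weighted complexes are bigraded, and composition adds weights. The cones in (F2) for $S=S_i$ inherit weightings, and the cancellation above respects weights. We write $HF^{(p)}$ and $U^{(p)}$ for the parts of weight $p$, summed over all degrees.

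\begin{lem}[{cf.\ \cite{Sei12}}]\label{lem:weights}
Every sphere $L$ is represented by a weighted minimal complex. Any two weighted representatives are related by a homotopy equivalence which is homogeneous for the weight.
\end{lem}

\begin{proof}
Take a minimal complex for $L$. Products of length three vanish, so $\delta_2$ is a closed endomorphism of degree one. As $HF^1(L,L)=0$, we have $\delta_2=\delta E-E\delta$ for some $E$ of degree zero. Put $D(f)=fE_0-E_0f$. In lengths one and two, the equation reads
\[
D\delta_1=0,\qquad (1-D)\delta_2=[\delta_1,E_1].
\]
Split the generators into generalised eigenspaces $V^\lambda$ of $E_0$. By the first equation, $\delta_1$ respects this splitting and $D$ commutes with $[\delta_1,\cdot\,]$. On components from $V^\lambda$ to $V^\mu$, the only eigenvalue of $D$ is $\lambda-\mu$. Write $f'$ for the sum of the components of $f$ with $\lambda-\mu\neq1$. On these $1-D$ is invertible, so $\delta_2'=[\delta_1,F]$, where $F=(1-D)^{-1}E_1'$ has degree zero and length one. Then
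\[
(1+F)\,\delta\,(1+F)^{-1}=\delta_1+(\delta_2-\delta_2').
\]
The first term preserves $\lambda$ and the second lowers it by one. We may therefore give $V^\lambda$ the weight $\lfloor\operatorname{Re}\lambda\rfloor$.

Between two weighted representatives, $HF^0$ is one-dimensional and graded by weight, so its generator is homogeneous.
\end{proof}

Say that a weighted sphere $L$ \emph{lies in $[a,b]$} if all weights of $U(L)$ belong to that interval. Computing with a minimal complex, we see that $HF^*(S_i,L)$ then has weights $\geq a$, that $HF^*(L,S_i)$ has weights $\geq-b$, and that the functor $U$ gives inclusions
\begin{equation}\label{eq:ends}
HF^{(a)}(S_i,L)=\{v\in V_i^{(a)}:\delta v=0\}\subset U_i^{(a)}(L),\qquad
HF^{(-b)}(L,S_i)\subset U_i^{(b)}(L)^\vee .
\end{equation}
The top class of $S_i$ has weight two, so (F3) gives
\begin{equation}\label{eq:dual}
HF^{(p)}(S_i,L)\cong HF^{(2-p)}(L,S_i)^\vee .
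\end{equation}

\begin{lem}\label{lem:twist}
Let $L$ be a weighted sphere lying in $[a,b]$.
\begin{enumerate}
\item If $U^{(a)}(L)\neq0$, then $HF^{(a)}(S_i,L)\neq0$ for some $i$.
\item The sphere $\tau_iL$ lies in $[a,b+1]$. It lies in $[a,b]$ if $HF^{(-b)}(L,S_i)=0$.
\item We have $HF^{(a)}(S_i,\tau_iL)=0$.
\item If $HF^{(a)}(S_i,L)$ and $HF^{(-b)}(L,S_i)$ are both non-zero, then $L$ is a shift of $S_i$.
\end{enumerate}
\end{lem}

\begin{proof}
Represent $L$ by a weighted minimal complex.

(1) Among the generators of weight $a$ and least degree, take one, say $v$, at the largest possible vertex. Only generators of weight $a$ can occur in $\delta v$, so $\delta v=0$ by \eqref{eq:order}.

(2) Applying $U$ to the cone gives an exact sequence
\[
U^{(p)}(L)\to U^{(p)}(\tau_iL)\to HF^{(p+1)}(S_i,L)\to U^{(p+1)}(L).
\]
For $p<a$, the first term vanishes and the last map is injective by \eqref{eq:ends}. For $p>b$, the first term vanishes and the third is dual to $HF^{(1-p)}(L,S_i)$. That group is zero for $p>b+1$, and equals $HF^{(-b)}(L,S_i)$ for $p=b+1$.

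(3) The complex $\hom(S_i,\tau_iL)$ is the cone of $\hom(S_i,L)\otimes e_iAe_i\to\hom(S_i,L)$. The summand belonging to $e_i$ cancels the target. What remains is $\hom(S_i,L)$, with weights raised by two by the top class and lowered by one by the cone. Hence $HF^{(a)}(S_i,\tau_iL)\cong HF^{(a-1)}(S_i,L)=0$.

(4) By (F3), the non-zero spaces $HF^*(S_i,L)$ and $HF^*(L,S_i)$ are also paired perfectly into $HF^n(L,L)$. So the weight of the top class of $L$ is the least weight of the first space plus the greatest weight of the second. By \eqref{eq:dual}, this is two.

Now take non-zero classes $f\in HF^{(a)}(S_i,L)$ and $g\in HF^{(-b)}(L,S_i)$. By \eqref{eq:ends}, the endomorphism $fg$ acts on $U(L)$ with rank one and with image in $U_i(L)$. Its weight is $a-b\leq0$, so it is a multiple of the identity. Therefore $U(L)=U_i(L)$ is one-dimensional.
\end{proof}

The duality $X\mapsto\hom_A(X,A)$ reverses morphisms, negates the weights of generators, and exchanges the two cones in (F2). The same proofs thus give mirror statements:
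\begin{enumerate}
\item[($1'$)] if $U^{(b)}(L)\neq0$, then $HF^{(-b)}(L,S_i)\neq0$ for some $i$;
\item[($2'$)] $\tau_i^{-1}L$ lies in $[a-1,b]$, and lies in $[a,b]$ if $HF^{(a)}(S_i,L)=0$;
\item[($3'$)] $HF^{(-b)}(\tau_i^{-1}L,S_i)=0$.
\end{enumerate}

\section{Splitting in type $A$}\label{sec:split}

Injectivity of $\rho$ is due to Khovanov and Seidel \cite{KS}. We use the version for spherical twists on dg $A$-modules, proved by Seidel and Thomas; the proof of \cite[Theorem~1]{NV} gives another derivation. By (F1) and (F2), it reads as follows.

\begin{prop}[{\cite[Theorem~2.18 and Section~4]{ST}}]\label{prop:faithful}
If $\beta\in\Br_{k+1}$ satisfies $\beta S_i\cong S_i$ for all $i$, then $\beta=1$.
\end{prop}

\begin{thm}[{\cite[Theorem~3.4]{KSW}}]\label{thm:main}
For every $n\geq3$ and $k\geq1$, there is a homomorphism
\[
r\colon\pi_0\Symp_{\rm ct}\bigl(A_k^{(n)}\bigr)\to\Br_{k+1}
\]
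such that $r\circ\rho$ is the identity.
\end{thm}

We begin with a single sphere. For $1\leq j\leq k+1$, call a sphere $L$ \emph{$j$-rooted} if $U_i(L)=0$ for all $i>j$, and $U_j(L)$ is one-dimensional and of degree zero. Write $\Br_j=\langle\sigma_1,\dots,\sigma_{j-1}\rangle\subset\Br_{k+1}$.

\begin{prop}\label{prop:rooted}
Every $j$-rooted sphere is quasi-isomorphic to $\beta S_j$ for some $\beta\in\Br_j$.
\end{prop}

We weight each $j$-rooted sphere so that $U_j$ has weight zero. By Lemma~\ref{lem:weights}, the weights on $U$ and on Floer cohomology then depend only on its quasi-isomorphism class. For $i<j$, the cones representing $\tau_i^{\pm1}L$ add generators only at vertex $i$. So $\Br_j$ acts on $j$-rooted spheres, and the weightings inherited by these cones are the normalised ones. Proposition~\ref{prop:rooted} follows from the next two lemmas.

\begin{lem}\label{lem:flatten}
The $\Br_j$-orbit of a $j$-rooted sphere contains a sphere lying in $[0,0]$.
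\end{lem}

\begin{proof}
Let $L$ be $j$-rooted and lie in $[a,b]$, and suppose $a<0$. We will move it into $[a+1,b]$.

For $w$ in the symmetric group $\mathfrak S_j=\langle s_1,\dots,s_{j-1}\rangle$, let $\sigma_w\in\Br_j$ be the positive lift of any reduced word for $w$. Thus $\sigma_{s_iw}=\sigma_i\sigma_w$ whenever $s_iw$ is longer than $w$. By Lemma~\ref{lem:twist}(2), every $U(\sigma_wL)$ has weights $\geq a$. Choose a longest $w$ for which $K=\sigma_wL$ lies in $[a,b]$. One exists, since $w=1$ qualifies and $\mathfrak S_j$ is finite.

Suppose $U^{(a)}(K)\neq0$. By Lemma~\ref{lem:twist}(1), there is an $i$ with $HF^{(a)}(S_i,K)\neq0$. Since $a<0$, \eqref{eq:ends} forces $i<j$. There are two cases.
\begin{itemize}
\item If $s_iw$ is shorter than $w$, then $K\cong\tau_i(\sigma_{s_iw}L)$. This contradicts Lemma~\ref{lem:twist}(3).
\item If $s_iw$ is longer than $w$, then $\tau_iK$ does not lie in $[a,b]$, by the choice of $w$. Hence $HF^{(-b)}(K,S_i)\neq0$ by Lemma~\ref{lem:twist}(2), and $K$ is a shift of $S_i$ by Lemma~\ref{lem:twist}(4). This contradicts $U_j(K)\neq0$.
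\end{itemize}
So $K$ lies in $[a+1,b]$.

If $b>0$, the same argument moves $L$ into $[a,b-1]$: lift each $s_i$ to $\sigma_i^{-1}$, and use ($1'$)--($3'$) in place of (1)--(3). After finitely many steps we reach $[0,0]$.
\end{proof}

\begin{lem}
A $j$-rooted sphere $L$ lying in $[0,0]$ belongs to the $\Br_j$-orbit of $S_j$.
\end{lem}

\begin{proof}
Take a weighted minimal complex for $L$, and put $d_i=\dim V_i$ and $d_0=0$. The Euler characteristic of $\hom(L,L)$ with respect to weight is
\[
2\sum_id_i^2-2\sum_id_id_{i+1}=\sum_{i=0}^{j}(d_{i+1}-d_i)^2,
\]
and it is at most $\dim HF^*(L,L)=2$. Since $d_j=1$ and $d_{j+1}=0$, there is an $l$ such that $L$ has one generator at each of the vertices $l,l+1,\dots,j$, and no others.

If $l=j$, then $L\cong S_j$. Otherwise, $\delta$ has exactly one non-zero component between the vertices $l$ and $l+1$: at least one because $L$ is indecomposable, and at most one by \eqref{eq:order}. Let $L'$ be the complex obtained by deleting the generator at $l$. Both $\hom(S_l,L')$ and $\hom(L',S_l)$ are one-dimensional. So $L$ is one of the two cones in (F2) formed from $S_l$ and $L'$, according to the direction of that component. Thus $L'$ represents $\tau_l^{-1}L$ or $\tau_lL$. This is a $j$-rooted sphere in $[0,0]$ with fewer generators, and we conclude by induction.
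\end{proof}

We can now comb the whole chain.

\begin{cor}\label{cor:comb}
For each $\phi\in G$ there is a unique $\beta\in\Br_{k+1}$ with $\phi S_i\cong\beta S_i$ for $1\leq i\leq k+2$.
\end{cor}

\begin{proof}
Uniqueness is Proposition~\ref{prop:faithful}. For existence, we use descending induction on $j$. Suppose that $\psi=\rho(\beta)^{-1}\phi$ fixes the classes of $S_{j+1},\dots,S_{k+2}$. For $j=k+1$ this holds with $\beta=1$.

We claim that $L=\psi S_j$ is $j$-rooted. It is contained in $M_{k+1}$, so $U_{k+2}(L)=0$ by \eqref{eq:last}. Suppose that $j\leq i\leq k+1$ and that $U_l(L)=0$ for all $l>i$. For a minimal complex, $\hom(S_{i+1},L)$ then consists of maps of length one, so its differential vanishes. Hence
\[
U_i(L)\otimes HF^*(S_{i+1},S_i)\cong HF^*(S_{i+1},L)\cong HF^*(\psi S_{i+1},\psi S_j)\cong HF^*(S_{i+1},S_j)
\]
as graded vector spaces. Taking $i=k+1,k,\dots,j$ in turn, we find that $U_i(L)=0$ for $i>j$, and that $U_j(L)$ is one-dimensional of degree zero. This proves the claim.

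Proposition~\ref{prop:rooted} now gives $L\cong\gamma S_j$ with $\gamma\in\Br_j$. The braid $\gamma$ fixes $S_{j+1},\dots,S_{k+2}$, because these are disjoint from $S_1,\dots,S_{j-1}$. So $\rho(\beta\gamma)^{-1}\phi$ fixes the classes of $S_j,\dots,S_{k+2}$, which completes the inductive step.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r(\phi)$ be the braid given by Corollary~\ref{cor:comb}. Uniqueness gives $r(\rho(\beta))=\beta$, so it remains to check that $r$ is a homomorphism.

The class $\kappa=\rho(r(\phi))^{-1}\phi$ satisfies $\kappa S_i\cong S_i$ for all $i$. Since $\kappa\tau_i\kappa^{-1}$ is a Dehn twist in $\kappa S_i$, (F2) shows that it acts on classes of spheres as $\tau_i$ does. So the action of $\kappa$ on these classes commutes with that of $\Br_{k+1}$. For any $\phi'\in G$ and any $i$, we obtain
\[
\phi\phi'S_i\cong r(\phi)\,\kappa\,r(\phi')S_i\cong r(\phi)\,r(\phi')\,\kappa S_i\cong r(\phi)\,r(\phi')S_i .
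\]
By uniqueness, $r(\phi\phi')=r(\phi)r(\phi')$.
\end{proof}

\begin{rmk}
The proof of Lemma~\ref{lem:flatten} uses only that $\mathfrak S_j$ is a finite Coxeter group. By contrast, Corollary~\ref{cor:comb} relies on the plumbing graph being a chain: at a branch vertex, Floer cohomology would see only the sum of the generator spaces at two neighbours.
\end{rmk}

This suggests a way into the next cases of \cite[Question~3.11]{KSW}.

\begin{qn}
Can one comb the Milnor fibres of types $D$ and $E$ by lengthening each leg of the diagram, and so split their monodromy?
\end{qn}

\end{document}
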